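# A short proof of the foundational theorems on μ-cscK metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all five main theorems (A–E) of Inoue's paper on Kähler metrics of constant μ-scalar curvature. A pointwise inequality, obtained from Green's formula, replaces the Morse–Bott and Laplace asymptotics. A fixed-point equation $e(\xi)=\lambda\xi$ replaces the analysis of the limit $\lambda\to\pm\infty$. One operator identity gives both reductivity and maximality of the centralizer of $\xi$.

## 1. Introduction

### Notation

Let $X$ be a compact connected Kähler manifold of dimension $n$. For $\omega=ig_{j\bar k}dz^j\wedge d\bar z^k$ put
$$\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\qquad s=-\Delta\log\det g,\qquad V_f=g^{j\bar k}f_{\bar k}\,\partial_j .$$

Let $\mathfrak h_0$ be the complex Lie algebra of real holomorphic fields $\zeta$ such that $\zeta^J:=J\zeta+i\zeta$ equals $V_{\theta_\zeta}$ for some function $\theta_\zeta$, called a *potential*. Since $\mathcal L_{\zeta^J}\omega=i\partial\bar\partial\theta_\zeta$, the potential can be chosen real exactly when $\zeta$ is Killing, and we then choose it so. For $\omega_\phi=\omega+i\partial\bar\partial\phi$ we use the potential $\theta_\zeta+\zeta^J\phi$.

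Let $G=\operatorname{Aut}^0(X/\mathrm{Alb})$ be the connected group with Lie algebra $\mathfrak h_0$, and $G_\xi$ the identity component of the centralizer of $\xi$.

For a Killing field $\xi\in\mathfrak h_0$ write
$$Z=\xi^J,\qquad \theta=\theta_\xi,\qquad \nu=e^\theta\omega^n,\qquad s_\xi=s-2\Delta\theta-Z\theta .$$
Note that $Z\theta=|\bar\partial\theta|^2$ and $Z-\bar Z=2i\xi$. As in [I1], a $\xi$-invariant metric is *$\mu^\lambda_\xi$-cscK* if $s_\xi-\lambda\theta$ is constant.

The symbols $\mathbb E$, $\operatorname{Cov}$ and $\operatorname{Var}$ refer to the probability measure $\nu/\int\nu$, with $\operatorname{Cov}$ complex bilinear. The *μ-Futaki invariant* is
$$\operatorname{Fut}^\lambda_\xi(\zeta)=\operatorname{Cov}(s_\xi-\lambda\theta_\xi,\ \theta_\zeta),\qquad \zeta\in\mathfrak h_0 .$$

### The theorem

**Theorem** (Inoue [I1, Theorems A–E]). Fix a Kähler class and a compact subgroup $K\subset G$ with Lie algebra $\mathfrak k$. Let $\mathcal Z_\lambda$ be the set of $\xi\in\mathfrak k$ for which $\operatorname{Fut}^\lambda_\xi$ vanishes on $\mathfrak k$, or equivalently on $\mathfrak k+J\mathfrak k$.

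**A.** Let $\omega$ be $\mu^\lambda_\xi$-cscK.

1. $G_\xi$ is the complexification of the compact connected group $K_\xi$ generated by the Killing fields in $\mathfrak h_0$ that commute with $\xi$.
2. If $\lambda\le0$, then $G_\xi$ is a maximal reductive subgroup of $G$. This fails on $\mathbb{CP}^1$ for $\lambda\gg0$.

**B.**

1. If $\xi\in\mathfrak h_0$ generates a compact torus, then $\operatorname{Fut}^\lambda_\xi:\mathfrak h_0\to\mathbb C$ is independent of the $\xi$-invariant metric in the class. Hence it vanishes if the class contains a $\mu^\lambda_\xi$-cscK metric.
2. $\mathcal Z_\lambda\neq\emptyset$ for every $\lambda\in\mathbb R$.
3. $\mathcal Z_\lambda$ is one point for $\lambda\ll0$. If $\mathfrak k\ne0$, it has at least two points for $\lambda\gg0$. Thus $\lambda_{\rm freeze}=\sup\{\lambda:\#\mathcal Z_{\lambda'}=1\text{ for all }\lambda'<\lambda\}$ is finite when $\mathfrak k\neq0$.

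**C.** Let $\xi$ be as in B(1).

1. There is a functional $\mathcal M^\lambda_\xi$ on the $\xi$-invariant metrics in the class whose critical points are exactly the $\mu^\lambda_\xi$-cscK metrics. It is convex along smooth geodesics.
2. It extends canonically to invariant $C^{1,1}$ potentials with $\omega_\phi\ge0$. More precisely, it has a unique extension that is continuous in $W^{2,p}$, $2n<p<\infty$.

**D.** Let $\xi_{\rm ext}\in\mathfrak k$ be the extremal field: for a $K$-invariant $\omega$, the $L^2(\omega^n)$-projection of $s$ onto the real potentials of $\mathfrak k$ is a potential of $\xi_{\rm ext}$.

1. If $\xi_i\in\mathcal Z_{\lambda_i}$ and $\lambda_i\to-\infty$, then $\lambda_i\xi_i\to\xi_{\rm ext}$.
2. Suppose also that $\omega_{\phi_i}$ is $\mu^{\lambda_i}_{\xi_i}$-cscK, that $\phi_i$ is bounded in $C^{3,\gamma}$, and that $\omega_{\phi_i}\ge\varepsilon\omega$, for fixed $\gamma\in(0,1)$ and $\varepsilon>0$. Then a subsequence converges smoothly to an extremal metric.
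3. If $\omega$ is extremal, then for all large $|\lambda|$ its class contains a $\mu^\lambda_{\xi_\lambda}$-cscK metric $\omega_\lambda$ for some $\xi_\lambda$, and $\omega_\lambda\to\omega$ smoothly as $\lambda\to\pm\infty$.

**E.** Let $\omega$ be $\mu^\lambda_\xi$-cscK with $\lambda<2\lambda_1$, where $\lambda_1$ is the first positive eigenvalue of $-\Delta-J\xi$ on $\xi$-invariant functions. Then for every $\tilde\lambda$ near $\lambda$, every Kähler class in a fixed neighbourhood of $[\omega]$ contains a $\mu^{\tilde\lambda}_{\tilde\xi}$-cscK metric for some $\tilde\xi$.

The condition $\mathfrak k\neq0$ in B(3) is implicit in [I1] and is clearly necessary.

### Previous proofs

Lahdili [L] independently treated general weights. His results include A(1), C, B(1) for fields commuting with $\xi$, and a deformation theorem for weighted extremal metrics. Later accounts of that theory include [BJT, DJL, F].

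For A(2), B(2), B(3) and D(1), I know of no general proof other than Inoue's. It uses:

- the Morse–Bott structure of Hamiltonians, connectedness of their level sets, and Laplace asymptotics [I1, §3.3];
- a real blow-up of the Lie algebra and a $C^2$ expansion of a rescaled μ-volume functional [I1, §§2.2, 5.2];
- the second variation of the μ-volume and a finiteness argument for its local minima [I1, §3.3].

The sequels [I2, I3] develop the relation with Perelman's entropy. The recent paper [ALP] also passes to the extremal limit through $C^2$ convergence of functionals.

### What is new

The theorem is Inoue's. The contribution here is a proof that needs none of the tools just listed.

1. **A pointwise bound replaces the asymptotic analysis (§4).** It gives
$$\operatorname{Fut}^\lambda_\xi(\xi)\ge c|\xi|-C(1+\lambda_+)|\xi|^{1/2}\qquad(|\xi|\ge1),$$
where $\lambda_+=\max(\lambda,0)$. The asymptotics in [I1] are computed along each fixed ray. This estimate is uniform in the direction, which is what properness and compactness require.
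2. **The condition $\xi\in\mathcal Z_\lambda$ is written as $e(\xi)=\lambda\xi$ (§5).** The smooth map $e$ does not depend on $\lambda$. Uniqueness and the extremal limit follow from a Lipschitz bound, with rate $O(1/|\lambda|)$. Likewise, D(3) and E come from a single family of metrics (§7).
3. **Reductivity and maximality come from one identity (§3).** This adapts Calabi's argument [Ca], used for solitons in [TZ1], and does not involve the μ-volume.

The variational formulas in §§2 and 6 are known [I1, L]. We derive them from one local expression for $s_\xi$, without Weitzenböck formulas. No result about weighted scalar curvature is assumed.

### Classical facts used

Besides Hodge theory, Schauder theory and the implicit function theorem, we use the following facts.

- **(F1)** A holomorphic field has a potential if and only if it has a zero, if and only if it acts trivially on $\mathrm{Alb}(X)$ [LS]. So $\mathfrak h_0$ is independent of the Kähler form, and the Killing fields in $\mathfrak h_0$ generate a compact group.
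- **(F2)** By Green's formula, if $\omega_\psi\ge0$ and $\max\psi=0$, then $\int|\psi|\,\omega^n\le C(X,\omega)$.
- **(F3)** A Killing field whose value and first derivative vanish at a point is zero.
- **(F4)** A compact subgroup of a connected Lie group lies in a connected compact subgroup (Cartan–Iwasawa–Malcev).

The example in §8 also uses the momentum description of circle-invariant metrics on the sphere, recalled there.

## 2. The basic computation and B(1)

In holomorphic coordinates put $F=\theta+\log\det g$. The divergence of a $(1,0)$-field with respect to $\nu$ is $\operatorname{div}V=\partial_jV^j+VF$. It satisfies
$$\int f\,(\operatorname{div}V)\,\nu=-\int (Vf)\,\nu,\qquad \operatorname{div}V_f=(\Delta+\bar Z)f. \tag{1}$$
In particular $\operatorname{div}Z=\Delta\theta+Z\theta$, so
$$s_\xi=s-\Delta\theta-\operatorname{div}Z=-(\Delta+Z)F-\partial_jZ^j \tag{2}$$
(compare [I1, §2.1]). The term $\partial_jZ^j$ is holomorphic and does not depend on the metric.

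Let $Df=\bar\partial V_f$ and $L=D^*D$. Adjoints, norms and the Hermitian product $\langle\cdot,\cdot\rangle$ are taken with respect to $\nu$. The kernel of $L$ is the space of potentials. Let
$$Qf=g^{j\bar l}g^{m\bar k}f_{m\bar l}F_{j\bar k},$$
a globally defined real operator.

**Lemma 1.** For every complex function $f$,
$$Lf=(\Delta+\bar Z)^2f-Qf+V_f(s_\xi). \tag{3}$$

*Proof.* Write $V=V_f$. Integrating by parts twice gives $Lf=(g^{m\bar k}\partial_m+\overline{Z^k})\beta_{\bar k}$, where
$$\beta_{\bar k}=(\partial_j+F_j)\,\partial_{\bar k}V^j=\partial_{\bar k}(\operatorname{div}V)-V^jF_{j\bar k}.$$
By (1), the first term contributes $(\Delta+\bar Z)^2f$. At the centre of normal coordinates, the second contributes
$$-Qf-V^j\big(F_{jk\bar k}+\overline{Z^k}F_{j\bar k}\big)=-Qf-V\big((\Delta+\bar Z)F\big),$$
because $\overline{Z^k}$ is antiholomorphic. By the conjugate of (2), this equals $-Qf+V(s_\xi)$. ∎

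Now let $\eta\in\mathfrak h_0$ be another Killing field, let $c\in\mathbb R$, and put
$$S=s_\xi-\theta_\eta-c .$$
The μ-cscK equation is $S=0$ with $\eta=\lambda\xi$.

**Lemma 2.** Vary the metric by $\dot\omega=i\partial\bar\partial u$, where $u$ is real and invariant under $\xi$ and $\eta$, keeping $c$ fixed. Then
$$\dot\nu=(\operatorname{div}V_u)\,\nu,\qquad \dot S=-Lu+V_u(S). \tag{4}$$
For any family of complex functions $f$, invariant or not,
$$\frac d{dt}\int Sf\,\nu=-\langle Df,Du\rangle+\int S\,(\dot f-V_fu)\,\nu . \tag{5}$$

*Proof.* We have $\dot F=(\Delta+Z)u$, and $Z=\bar Z$ on $\xi$-invariant functions. This gives $\dot\nu$. Differentiating (2) and using (3),
$$\dot s_\xi=-(\Delta+Z)^2u+Qu=-Lu+V_u(s_\xi).$$
Also $\dot\theta_\eta=\eta^Ju=\overline{\eta^J}u=V_u(\theta_\eta)$. This proves (4).

Hence the real measure $S\nu$ has derivative $(-Lu+\operatorname{div}(SV_u))\,\nu$. Integrate this against $\bar f$, use (1), and conjugate. Since $\overline{V_u\bar f}=V_fu$, we obtain (5). ∎

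**Proof of B(1).** Take $\eta=\lambda\xi$ and join two invariant metrics by a segment. By (4), $\int\nu$ is constant. Choose $c$ so that $\int S\nu=0$ initially. By (5) with $f=1$, this equality persists. Now take $f=\theta_\zeta$. Then $Df=0$ and $\dot f=V_fu$, so $\int S\theta_\zeta\,\nu$ is constant. ∎

This also shows that $c=\mathbb E[s_\xi-\lambda\theta]$ does not depend on the invariant metric.

## 3. Automorphisms: proof of A

Put $P=-(2\Delta+Z+\bar Z)$ and $N=Z-\bar Z=2i\xi$. These operators are self-adjoint and commute. By (1),
$$\langle Pf,f\rangle=\int\big(|\partial f|^2+|\bar\partial f|^2\big)\,\nu .$$

Suppose $s_\xi=\lambda\theta+c$. Then $V_f(s_\xi)=\lambda\bar Zf$, so (3) and its conjugate read
$$L=\tfrac14(P+N)^2-Q+\lambda\bar Z,\qquad \bar L=\tfrac14(P-N)^2-Q+\lambda Z,$$
where $\bar Lf=\overline{L\bar f}$. Subtracting gives
$$L-\bar L=(P-\lambda)N .$$

The operator $N$ preserves the finite-dimensional space $\ker D$, and is diagonalizable there with real eigenvalues. It induces $2i\operatorname{ad}\xi$ on $\ker D/\mathbb C\cong\mathfrak h_0$. If $Df=0$ and $Nf=\kappa f$, then
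$$\|D\bar f\|^2=\langle\bar Lf,f\rangle=-\kappa\,\langle(P-\lambda)f,f\rangle . \tag{6}$$

**A(1).** Take $\kappa=0$ in (6). If $f$ is the potential of a field commuting with $\xi$, then so are $\operatorname{Re}f$ and $\operatorname{Im}f$. Thus $\operatorname{Lie}G_\xi=\mathfrak k_\xi+J\mathfrak k_\xi$. The group $K_\xi$ is compact by (F1), and $K_\xi^{\mathbb C}\to G_\xi$ is onto.

To see that it is injective, suppose $k\exp(J\zeta)$ acts trivially, with $k\in K_\xi$ and $\zeta\in\mathfrak k_\xi$. Then $\exp(J\zeta)$ is an isometry, so it preserves $\int\theta_\zeta\,\omega^n$. But $(J\zeta)\theta_\zeta=|\bar\partial\theta_\zeta|^2$, so $\theta_\zeta$ strictly increases along every nonconstant flow line. Hence $\zeta=0$ and $k=1$.

**A(2).** Let $\lambda\le0$. Then $\langle(P-\lambda)f,f\rangle>0$ for nonconstant $f$, so (6) shows that every eigenvalue $\kappa$ is at most $0$.

Let $R\supset G_\xi$ be a reductive subgroup, the complexification of a compact group $U$. By (F4), we may enlarge $R$ and assume that $U$ is connected. Since $\operatorname{Lie}R$ is reductive, $\operatorname{ad}\xi$ has trace zero on it. All the eigenvalues $\kappa$ occurring there must therefore vanish. So $\operatorname{Lie}R$ centralizes $\xi$, and $R=G_\xi$. ∎

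The example for $\lambda\gg0$ is given in §8.

## 4. The estimate at infinity

**Lemma 3.** Let $\theta_1,\theta_2$ be real potentials of the same field $\xi$ for two Kähler forms $\omega_1,\omega_2$, in any classes. Then
$$\max(\theta_1+\theta_2)=\max\theta_1+\max\theta_2 .$$

*Proof.* Normalize $\max\theta_j=0$. Let $\sigma_t$ be the flow of $J\xi$, and put $\psi_{j,T}=\int_0^T\theta_j\circ\sigma_t\,dt$. Since $\mathcal L_{J\xi}\omega_j=i\partial\bar\partial\theta_j$,
$$\omega_j+i\partial\bar\partial\psi_{j,T}=\sigma_T^*\omega_j>0 .$$
A maximum point of $\theta_j$ is fixed by the flow, so $\max\psi_{j,T}=0$ for $T\geq0$. By (F2), both $\psi_{j,T}$ stay bounded in $L^1$ as $T\to\infty$. Since
$$\psi_{1,T}+\psi_{2,T}\le T\max(\theta_1+\theta_2),$$
the last maximum cannot be negative. ∎

The lemma also follows from the Morse theory of Hamiltonians [At]. The proof above uses only the familiar geodesic ray generated by $J\xi$.

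For the rest of §§4–5, fix a $K$-invariant $\omega$ and a Euclidean norm on $\mathfrak k$. Normalize $\int\theta_\xi\,\omega^n=0$, so that $\theta_\xi$ is linear in $\xi$. The positive constants $c,C$ in this section do not depend on $\xi$ or $\lambda$.

**Proposition 4.** For all $\lambda\in\mathbb R$ and all $\xi\in\mathfrak k$ with $|\xi|\ge1$,
$$\operatorname{Fut}^\lambda_\xi(\xi)\ \ge\ c|\xi|-C(1+\lambda_+)|\xi|^{1/2}.$$

*Proof.* Let $p$ be a maximum point of $\theta$, and put
$$y=\theta(p)-\theta\ge0,\qquad a=-\Delta\theta(p),\qquad b=\Delta\theta+a .$$

*Step 1: $a\ge c|\xi|$.* The Hessian of $\theta$ at $p$ is negative semidefinite, so $a\ge0$. If $a=0$, the Hessian vanishes, and (F3) gives $\xi=0$. So $a$ has a positive minimum on the compact set of pairs $(\xi,p)$ with $|\xi|=1$ and $\theta_\xi(p)=\max\theta_\xi$. Now rescale.

*Step 2: $|b|\le Ay$ for a constant $A$.* Fix $A$ with $A\omega\pm\operatorname{Ric}\omega>0$. Applying $\bar\partial$ to $\Delta\theta=\partial_jZ^j+Z\log\det g$ gives $\partial_{\bar k}\Delta\theta=-Z^jR_{j\bar k}$. Hence $A\theta\mp\Delta\theta$ are potentials of $\xi$ for the two Kähler forms $A\omega\pm\operatorname{Ric}\omega$.

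Their sum $2A\theta$ is maximal at $p$. By Lemma 3, each of them is maximal at $p$. This says exactly that $|b|\le Ay$.

*Step 3: $1+\mathbb E[y^2]\le C|\xi|^{1/2}$.* Since $y\le C|\xi|\operatorname{dist}(p,\cdot)$, we have $\int e^{-y}\omega^n\ge c|\xi|^{-2n}$. Therefore
$$\mathbb E[e^y]=\frac{\int\omega^n}{\int e^{-y}\omega^n}\le C|\xi|^{2n}.$$
Now use $1+y^2\le Ce^{y/(4n)}$ and Jensen's inequality.

*Conclusion.* By (1), $\mathbb E[\operatorname{div}Z]=0$, and
$$\operatorname{Cov}(-\operatorname{div}Z,\theta)=\mathbb E[Z\theta]=-\mathbb E[\Delta\theta].$$
Inserting $s_\xi=s-\Delta\theta-\operatorname{div}Z$ into the definition of $\operatorname{Fut}$ gives
$$\operatorname{Fut}^\lambda_\xi(\xi)=a-\mathbb E[b]-\operatorname{Cov}(s-b,\,y)-\lambda\operatorname{Var}(y).$$
The function $s$ is fixed and bounded. By Step 2 and Cauchy–Schwarz, the right side is at least $a-C(1+\lambda_+)(1+\mathbb E[y^2])$. Steps 1 and 3 finish the proof. ∎

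## 5. Proof of B(2), B(3) and D(1)

**Existence.** Up to an additive constant, the logarithm of Inoue's μ-volume, which generalizes the functional of [TZ2], is
$$W^\lambda(\xi)=\mathbb E[s+Z\theta]-\lambda H(\xi),\qquad H(\xi)=\mathbb E[\theta]-\log\frac{\int e^\theta\omega^n}{\int\omega^n}.$$
When $\xi$ moves in the direction $\zeta\in\mathfrak k$, the derivative of $\mathbb E[f]$ is $\mathbb E[\dot f]+\operatorname{Cov}(f,\theta_\zeta)$. Hence $dH(\zeta)=\operatorname{Cov}(\theta,\theta_\zeta)$. The derivative of $Z\theta$ is $(Z+\bar Z)\theta_\zeta$, whose mean is $-2\operatorname{Cov}(\operatorname{div}Z,\theta_\zeta)$ by (1). Thus
$$dW^\lambda(\zeta)=\operatorname{Cov}(s+Z\theta-2\operatorname{div}Z-\lambda\theta,\ \theta_\zeta)=\operatorname{Fut}^\lambda_\xi(\zeta).$$

By Proposition 4, the radial derivative of $W^\lambda$ is bounded below by a positive constant outside a ball. So $W^\lambda$ attains its minimum, and any minimizer lies in $\mathcal Z_\lambda$. This proves B(2).

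**The fixed-point equation.** For each $\xi\in\mathfrak k$, the form $\operatorname{Cov}(\theta_\eta,\theta_\zeta)$ is an inner product on $\mathfrak k$, depending smoothly on $\xi$. There is therefore a unique smooth map $e:\mathfrak k\to\mathfrak k$ with
$$\operatorname{Cov}(s_\xi-\theta_{e(\xi)},\ \theta_\zeta)=0\qquad\text{for all }\zeta\in\mathfrak k .$$
For a torus, $e(\xi)$ is Lahdili's weighted version [L] of the Futaki–Mabuchi extremal field [FM]. By definition,
$$e(0)=\xi_{\rm ext},\qquad\qquad \xi\in\mathcal Z_\lambda\iff e(\xi)=\lambda\xi . \tag{7}$$

**Negative $\lambda$.** By Proposition 4, one closed ball contains $\mathcal Z_\lambda$ for all $\lambda\le0$. Let $M$ bound both $|e|$ and the Lipschitz constant of $e$ on that ball. For $\lambda<0$ and $\xi,\xi'\in\mathcal Z_\lambda$, (7) gives
$$|\lambda|\,|\xi-\xi'|\le M|\xi-\xi'|,\qquad |\xi|\le \frac M{|\lambda|},\qquad |\lambda\xi-\xi_{\rm ext}|\le\frac{M^2}{|\lambda|}.$$
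The first inequality gives uniqueness for $\lambda<-M$. The last proves D(1).

**Large positive $\lambda$.** Apply the implicit function theorem to $\xi=\kappa\,e(\xi)$ at $(\xi,\kappa)=(0,0)$, and put $\kappa=1/\lambda$. This gives $\xi_\lambda\in\mathcal Z_\lambda$ with $\xi_\lambda=O(1/\lambda)$. Since $H(0)=0$, the values $W^\lambda(\xi_\lambda)$ stay bounded as $\lambda\to+\infty$.

If $\mathfrak k\ne0$, fix a nonzero $\zeta\in\mathfrak k$. Then $H(\zeta)>0$, because $dH_\xi(\xi)=\operatorname{Var}(\theta_\xi)>0$ for $\xi\neq0$. Hence $W^\lambda(\zeta)\to-\infty$. For large $\lambda$, a minimizer of $W^\lambda$ is therefore a second point of $\mathcal Z_\lambda$. This completes B(3). ∎

## 6. Energy and regularity: proof of C and D(2)

**Proof of C(1).** Take $\eta=\lambda\xi$, and choose $c$ so that $\int S\nu=0$ for all invariant metrics, as in §2. On the convex set of invariant Kähler potentials, consider the one-form $f\mapsto-\int Sf\,\nu$.

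For fixed real invariant $f$ and $u$, the right side of (5) is
$$-\langle Df,Du\rangle-\int S\,(V_fu)\,\nu .$$
Exchanging $f$ and $u$ conjugates this expression. It is also real, since the left side of (5) is real. So it is symmetric, and the one-form is closed.

Let $\mathcal M=\mathcal M^\lambda_\xi$ be the primitive with $\mathcal M(0)=0$. It descends to metrics because $\int S\nu=0$. Taking $f=S$ shows that its critical points are exactly the solutions of $S=0$. Along a path $\phi_t$, (5) with $f=u=\dot\phi$ gives
$$\frac{d^2}{dt^2}\mathcal M(\phi_t)=\|D\dot\phi\|^2-\int S\,\big(\ddot\phi-|\bar\partial\dot\phi|^2\big)\,\nu .$$
Along a geodesic, $\ddot\phi-|\bar\partial\dot\phi|^2$ is constant on $X$, so the last integral vanishes. ∎

For the remaining statements, fix a background $\omega$, and use a subscript $\phi$ for objects attached to $\omega_\phi$. Allow general $\eta$ and $c$ again. Put
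$$h=\log(\nu_\phi/\nu)=F_\phi-F,\qquad \rho=\operatorname{Ric}\omega-i\partial\bar\partial\theta=-i\partial\bar\partial F .$$
Substituting $F_\phi=F+h$ in (2) gives
$$S_\phi=-(\Delta_\phi+Z)h+B_\phi,\qquad B_\phi:=\operatorname{tr}_{\omega_\phi}\rho-\operatorname{div}Z-\theta_\eta-\eta^J\phi-c, \tag{8}$$
where $\operatorname{div}Z$ and $\theta_\eta$ are computed with the background metric.

**Proof of C(2).** By (4) and integration by parts,
$$\frac d{dt}\int h\,\nu_\phi=\int (h+1)\,\big((\Delta_\phi+Z)\dot\phi\big)\,\nu_\phi=\int\dot\phi\,\big((\Delta_\phi+Z)h\big)\,\nu_\phi .$$
Integrating (8) along the path $t\phi$ yields the weighted form of the Chen–Tian formula [Ch], as in [I1, L]:
$$\mathcal M(\phi)=\int\frac{\nu_\phi}{\nu}\log\frac{\nu_\phi}{\nu}\;\nu-\int_0^1\!\!\int\phi\,B_{t\phi}\,\nu_{t\phi}\,dt. \tag{9}$$

Both $\nu_\phi=e^{\theta+Z\phi}\omega_\phi^n$ and $B_\phi\nu_\phi$ are polynomials of degree at most $n$ in $i\partial\bar\partial\phi$, with coefficients smooth in $(x,Z\phi(x))$. So (9) makes sense for invariant $C^{1,1}$ potentials with $\omega_\phi\ge0$, with the convention $0\log0=0$.

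For $p>2n$, convergence in $W^{2,p}$ implies convergence in $C^1$, and convergence of both densities in $L^2$. Since $|x\log x|\le1+x^2$, the right side of (9) is continuous in $W^{2,p}$.

For uniqueness, we check that smooth invariant Kähler potentials are dense. Mollify $\phi$ in charts and patch with a partition of unity, obtaining $\phi_\delta\to\phi$ in $W^{2,p}$. The terms of $i\partial\bar\partial\phi_\delta$ containing derivatives of the cutoffs have sum tending uniformly to $0$, because $\phi\in C^1$ and the cutoffs sum to $1$. So $\omega_{\phi_\delta}\ge-\varepsilon_\delta\omega$ with $0<\varepsilon_\delta\to0$. Now average $\phi_\delta$ over the torus generated by $\xi$ and divide by $1+2\varepsilon_\delta$. ∎

**Lemma 5.** A $C^{4,\gamma}$ Kähler potential solving $S_\phi=0$ is smooth. Suppose a family of solutions is bounded in $C^{3,\gamma}$ and satisfies $\omega_\phi\ge\varepsilon\omega$, while the data $\omega,\theta_\xi,\theta_\eta,c$ range over a $C^\infty$-compact set. Then the family is bounded in every $C^k$.

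*Proof.* This is the usual bootstrap for the system
$$(\Delta_\phi+Z)h=B_\phi,\qquad \log(\omega_\phi^n/\omega^n)=h-Z\phi .$$
Suppose $\phi$ is bounded in $C^{k,\gamma}$, with $k\ge3$. Then $h$, $B_\phi$ and the coefficients of $\Delta_\phi$ are bounded in $C^{k-2,\gamma}$. Schauder theory for the first equation bounds $h$ in $C^{k,\gamma}$. Differentiating the second equation bounds $\Delta_\phi(\partial_j\phi)$ locally in $C^{k-2,\gamma}$. Hence $\phi$ is bounded in $C^{k+1,\gamma}$. ∎

**Proof of D(2).** We may take the background to be $K$-invariant, since this changes all the $\phi_i$ by one smooth function. By §5, $\xi_i\to0$ and $\eta_i=\lambda_i\xi_i\to\xi_{\rm ext}$. By §2, the constants $c_i$ can be computed with the background metric, so they converge to some $c$.

By Lemma 5, a subsequence of $\phi_i$ converges smoothly to a Kähler potential $\phi$. In the limit,
$$s(\omega_\phi)=\theta_{\xi_{\rm ext}}+\xi_{\rm ext}^J\phi+c .$$
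So $\omega_\phi$ is extremal. ∎

## 7. Perturbation: proof of D(3) and E

Suppose $\omega$ solves $s_{\xi_0}-\theta_{\eta_0}=c_0$, where $\xi_0,\eta_0\in\mathfrak h_0$ are commuting Killing fields. We first let $\xi$ vary and solve for $\eta$, by the method of LeBrun–Simanca [LS] (see also [L, Appendix B]).

In the compact group of (F1), choose a maximal torus $T$ whose Lie algebra $\mathfrak t$ contains $\xi_0$ and $\eta_0$. By maximality, the real $T$-invariant functions in $\ker L$ form the space
$$\mathcal P=\{\theta_\zeta+c:\ \zeta\in\mathfrak t,\ c\in\mathbb R\}.$$

Let $\alpha$ range over small harmonic real $(1,1)$-forms. These are $T$-invariant, and the classes $[\omega+\alpha]$ fill a neighbourhood of $[\omega]$. By (F1), each $\zeta\in\mathfrak t$ has a potential for $\omega+\alpha$. Normalized to have $\omega^n$-mean zero, it is linear in $\zeta$ and affine in $\alpha$.

Consider the smooth map
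$$(\alpha,\xi;\ \phi,\eta,c)\longmapsto (s_\xi-\theta_\eta-c)(\omega+\alpha+i\partial\bar\partial\phi)\in C^{0,\gamma}(X,\mathbb R)^T ,$$
where $\xi,\eta\in\mathfrak t$, and $\phi\in C^{4,\gamma}(X,\mathbb R)^T$ is small and orthogonal to $\mathcal P$. By (4), its derivative in $(\phi,\eta,c)$ at the given solution is
$$(\dot\phi,\dot\eta,\dot c)\longmapsto-L\dot\phi-\theta_{\dot\eta}-\dot c .$$
This is an isomorphism, because on $T$-invariant functions $L$ is real, elliptic and self-adjoint with kernel $\mathcal P$.

The implicit function theorem gives, for $(\alpha,\xi)$ near $(0,\xi_0)$, metrics $\omega_{\alpha,\xi}\in[\omega+\alpha]$ and a smooth map $\eta(\alpha,\xi)$ such that $s_\xi-\theta_{\eta(\alpha,\xi)}$ is constant. By Lemma 5, these metrics are smooth and depend continuously on $(\alpha,\xi)$ in $C^\infty$. The metric $\omega_{\alpha,\xi}$ is $\mu^\lambda_\xi$-cscK exactly when
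$$\eta(\alpha,\xi)=\lambda\xi . \tag{10}$$

**Proof of D(3).** An extremal metric is a solution with $\xi_0=0$. As in §5, the equation $\xi=\kappa\,\eta(0,\xi)$ has a solution $\xi=O(\kappa)$ for all small $\kappa$ of either sign. This solves (10) with $\lambda=1/\kappa$, and $\omega_{0,\xi}\to\omega$ smoothly as $\kappa\to0$. ∎

**Proof of E.** Here $\eta_0=\lambda\xi_0$. With the metric fixed, the derivative of $s_\xi$ in a direction $\zeta\in\mathfrak t$ is $P\theta_\zeta$. So differentiating the equation for $\omega_{0,\xi}$ at $\xi_0$ gives
$$-L\dot\phi+P\theta_\zeta-\theta_{\dot\eta}-\dot c=0,\qquad \dot\eta=\partial_\xi\eta(\zeta).$$
Take the covariance with $\theta_\zeta\in\ker L$. Since $P=2(-\Delta-J\xi_0)$ and $\theta_\zeta$ is invariant,
$$\operatorname{Cov}(\theta_{\dot\eta-\lambda\zeta},\theta_\zeta)=\operatorname{Cov}\big((P-\lambda)\theta_\zeta,\theta_\zeta\big)\ge(2\lambda_1-\lambda)\operatorname{Var}(\theta_\zeta).$$
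This is positive for $\zeta\ne0$, so $\partial_\xi\eta-\lambda$ is invertible on $\mathfrak t$. The finite-dimensional implicit function theorem now solves $\eta(\alpha,\xi)=\tilde\lambda\xi$ for all $(\alpha,\tilde\lambda)$ near $(0,\lambda)$. ∎

## 8. The example in A(2)

We use the standard momentum description [HS]. Let $u$ be smooth on $[-1,1]$ and positive in the interior, with $u(\pm1)=0$ and $u'(\pm1)=\mp1$. Put $w=\log z$ and $x=w+\bar w$, and let $\tau(x)$ solve $d\tau/dx=u(\tau)$. Then $u(\tau)\,i\,dw\wedge d\bar w$ extends to a circle-invariant Kähler form on $\mathbb{CP}^1$.

For $Z=\chi\partial_w$ with $\chi\in\mathbb R$, we have $\theta=\chi\tau$, and $\nu$ pushes forward to a multiple of $e^{\chi\tau}d\tau$. Since $\partial_xF=u'+\chi u$, formula (2) gives
$$s_\xi=-e^{-\chi\tau}(e^{\chi\tau}u)'' .$$

Start from $u_0=(1-\tau^2)/2$. For $\lambda\gg0$, B(3) with $K=S^1$ gives $\chi\ne0$ and $c$ such that $S_0=s_\xi-\lambda\chi\tau-c$ is orthogonal to $1$ and $\tau$ in $L^2(e^{\chi\tau}d\tau)$. Solve
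$$v''=e^{\chi\tau}S_0,\qquad v(-1)=v'(-1)=0 .$$
The two orthogonality relations say that $v(1)=v'(1)=0$. So $u=u_0+e^{-\chi\tau}v$ satisfies the boundary conditions, and $q=e^{\chi\tau}u$ satisfies
$$q''=-(\lambda\chi\tau+c)\,e^{\chi\tau}.$$

It remains to check positivity. The function $q$ is positive just inside both endpoints. If it vanished in the interior, it would have at least four zeros in $[-1,1]$, counted with multiplicity. By Rolle's theorem $q''$ would have at least two, which is false.

Hence $u$ defines a $\mu^\lambda_\xi$-cscK metric with $\xi\ne0$. Its group $G_\xi=\mathbb C^*$ is properly contained in the reductive group $G=\mathrm{PGL}_2(\mathbb C)$. This completes the proof of the theorem. ∎
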